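# Instability of the ultrametric scaling transition in turbulent tree models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-point moments of the energy dissipation are determined, at all real orders, in an energy-conserving quadratic tree model of turbulence with frozen random couplings. A scaling transition is proved to occur when eddies interact only along the tree. Any positive horizontal coupling, however weak, is proved to remove it. As this coupling tends to zero the single-point exponents converge to those of the tree, while the two-point exponents beyond the transition do not.

&nbsp;

In fully developed turbulence, energy is dissipated very unevenly in space. The dissipation $\varepsilon_r$ averaged over a box of size $r$ has moments $\langle\varepsilon_r^q\rangle\sim r^{\tau(q)}$, with a nonlinear $\tau$ [1]. These exponents do not tell how strong and weak regions are arranged. For that one needs the mixed moments

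$$\langle\varepsilon_r^p(x)\,\varepsilon_{r'}^q(x+s)\rangle\sim r^{\tau(p)}\,r'^{\,\tau(q)}\,s^{\Phi(p,q)} .$$

If a random multiplicative process on a tree is postulated, one finds [2,3]

$$\Phi=\min(\theta,1),\qquad \theta(p,q)=\tau(p+q)-\tau(p)-\tau(q). \tag{1}$$

The corner at $\theta=1$ is the scaling transition. It is caused by boxes which are close in space but distant on the tree. O'Neil and Meneveau found evidence for it in a turbulent wake [3].

Benzi, Biferale and Trovatore [4] asked whether equations of motion can produce (1). They integrated the helical tree model of [5] with 16 levels, for $r=r'$, $p=-q$ and $q\le4$. Their data show a transition when the interactions are ultrametric (model A), and none when horizontal couplings of order one are added (model B). They suggested that real flows may behave like model A because the different triads carry unequal dynamical weights.

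Later analytical work on quadratic tree models has dealt with pure trees and mainly with single-point statistics [6–8]. The closest rigorous result is by Bianchi and Morandin [7], who showed that node-dependent couplings give a stationary state with multifractal dissipation. Spatial mixing has recently been included in a stochastic tree model studied numerically [9]. To our knowledge, the contrast seen in [4] has not been proved in any dynamical model. Nor was it known whether horizontal couplings remove the transition or only move it to higher orders, or whether they must exceed a threshold.

In this paper we settle these questions for a model with quadratic, energy-conserving interactions. It is not the chaotic helical model of [4]: as in [7], its intermittency comes from frozen variations of the couplings. The multiplicative structure of the dissipation is not assumed, but derived from the equations.

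Let us describe the model. Space is the circle of unit length. A cell $j$ of level $|j|=n$, with $0\le n\le N$, is a dyadic arc of length $l_n=2^{-n}$, with centre $x_j$ and parent $\bar j$. The root is denoted by $0$, "up" means towards the root, and $j_n(x)$ is the cell of level $n$ containing $x$.

Cells are joined by directed links $j\to k$ of strength $\kappa_{jk}$. Model A has only the vertical links $\bar j\to j$. Their strengths $a_j$ are independent, identically distributed, non-constant random variables with values in $[1/D,D]$, for some $D>1$. Model B also has a link of strength $\gamma>0$ from each cell $j\neq0$ to each of its two neighbours $j'\sim j$ on the same level. On level 1 the two neighbours coincide and the links are counted twice. Model A is thus the case $\gamma=0$.

Each cell carries a real variable $v_j$ and each link a real variable $w_{jk}$:

$$\begin{aligned}
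l_{|j|}\,\dot v_j&=\sum_{i\to j}\kappa_{ij}w_{ij}^2-v_j\sum_{j\to k}\kappa_{jk}w_{jk}+\delta_{j,0}-d_j|v_j|v_j,\\
l_{|k|}\,\dot w_{jk}&=\kappa_{jk}\,(v_j^2-w_{jk}v_k).
\end{aligned}\tag{2}$$

The root is forced. The last level has an eddy viscosity: $d_j=1$ for $|j|=N$, and $d_j=0$ otherwise. The remaining terms are Desnyansky–Novikov interactions [10], which conserve $\sum l_{|j|}v_j^2+\sum l_{|k|}w_{jk}^2$. The link variables are the new ingredient. They give the stationary problem a comparison principle which survives the presence of loops.

We shall see that (2) relaxes to a positive stationary state. In that state, the dissipation in a cell and its normalized density are

$$\mu(j)=\sum_{k\subset j}d_kv_k^3,\qquad \varepsilon_n(x)=\frac{\mu(j_n(x))}{l_n\,\mu(0)} .$$

For $\ell=2^{-k}$ and $2\le k\le n,n'\le N$ we consider

$$G=\langle\varepsilon_n^p(x)\,\varepsilon_{n'}^q(x+s)\rangle .$$

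The average is over the couplings, over uniform $x$, and over $s$ uniform in the octave $[\ell,2\ell]$. We write $f\asymp g$ if $f/g$ lies between two positive constants. Constants, denoted by $c$ and $C$, may depend on $\gamma$, on the law of the couplings and on the orders of the moments. They never depend on $N$, on the scales or on the cells.

**Theorem.** *For every $\gamma\ge0$ and $N\geq1$, system (2) has a unique positive stationary state, which attracts all solutions. In this state the following hold for all real $p,q$.*

*(i) $\langle\varepsilon_n^q\rangle\asymp l_n^{\tau(q)}$, where $\tau=\tau_\gamma$ is concave and continuously differentiable, and $-\tau(q)-\tau(-q)\to\infty$ as $q\to\infty$.*

*(ii) In model A,*

$$G\asymp l_n^{\tau(p)}\,l_{n'}^{\tau(q)}\times\begin{cases}\ell^{\,\theta},&\theta<1,\\ \ell\ln(1/\ell),&\theta=1,\\ \ell,&\theta>1.\end{cases}$$

*(iii) In model B, for every $\gamma>0$ and whatever the value of $\theta$,*

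$$G\asymp l_n^{\tau(p)}\,l_{n'}^{\tau(q)}\,\ell^{\,\theta}.$$

*(iv) $\tau_\gamma(q)\to\tau_0(q)$ as $\gamma\to0$.*

Take $p=-q$, as in [4], and call the exponent $\Phi_\gamma(q)$. The even convex function $-\tau_0(q)-\tau_0(-q)$ vanishes at $0$ and is unbounded, so it crosses 1 at a unique $q_c>0$, with positive slope. Hence $\Phi_0$ has a corner at $q_c$ and then saturates. For $\gamma>0$, instead, $\Phi_\gamma$ is differentiable and unbounded. Moreover

$$\lim_{\gamma\downarrow0}\Phi_\gamma(q)=-\tau_0(q)-\tau_0(-q)>1=\Phi_0(q),\qquad q>q_c. \tag{3}$$

The proof rests on three deterministic estimates: linked amplitudes are comparable (6), dissipation is comparable to cubed amplitude (9), and amplitude ratios depend locally on the couplings (11). In deriving them we allow all $a_j$, and all $d_j$ with $|j|=N$, to be arbitrary numbers in $[1/D,D]$.

We begin by constructing the stationary state. Stationarity gives $w_{jk}=v_j^2/v_k$, so a link carries the energy flux

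$$\Pi_{jk}=\kappa_{jk}\,v_j^4/v_k .$$

Put $\rho_j=v_j/v_{\bar j}$. Put $g_j=\sum_{\bar k=j}a_k/\rho_k$ for $|j|<N$, and $g_j=d_j$ for $|j|=N$. The flux balance at $j\ne0$, divided by $v_j^3$, is

$$F_j(v)\equiv a_j\rho_j^{-4}-g_j+\gamma\sum_{j'\sim j}\Big[\Big(\frac{v_{j'}}{v_j}\Big)^4-\frac{v_j}{v_{j'}}\Big]=0. \tag{4}$$

The balance at the root, $g_0v_0^2=1$, only fixes the overall amplitude.

The function $F_j$ increases with each ratio $v_i/v_j$, strictly when $i=\bar j$. This gives a comparison principle: if $F_j(v)\ge0\ge F_j(u)$ for $|j|>n$, and $v\le u$ on level $n$, then $v\le u$ on all deeper levels. Otherwise, at an uppermost cell where $v/u$ attains its maximum over these levels, we would have $F_j(v)<F_j(u)$.

For large $\lambda$, the profile $\lambda^{-|j|}$ has $F_j>0$ and the profile $\lambda^{|j|}$ has $F_j\le-c$. The profiles lying between these two and satisfying all $F_j\ge0$ form a compact set closed under pointwise maximum. Its largest element solves (4), since $v_j$ could be increased wherever $F_j>0$. By comparison, the solution is unique up to a factor.

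Attraction follows from the relative energy argument used for chains in [11]. Denote all variables by $u_\alpha=U_\alpha(1+z_\alpha)$, with $U$ the stationary state. Each link consists of two halves, $v_j\to w_{jk}$ and $w_{jk}\to v_k$. A half $\alpha\to\beta$ contributes $\Pi_{jk}(z_\alpha z_\beta-z_\alpha^2)$ to the time derivative of $\frac12\sum l_\alpha U_\alpha^2z_\alpha^2$, because the cubic terms cancel. Using flux balance and $z(|1+z|(1+z)-1)\ge z^2/2$, we obtain

$$\frac{d}{dt}\sum_\alpha l_\alpha U_\alpha^2z_\alpha^2\le-\sum_{\alpha\to\beta}\Pi_{\alpha\beta}(z_\alpha-z_\beta)^2-U_0z_0^2 .$$

The right side is negative definite, so every solution converges to $U$.

We next compare linked amplitudes. Let $H=\max_{j'\sim j}v_{j'}/v_j$, and let $R$ be the largest of $1$, $\max_j\rho_j^{-1}$ and $\gamma^{1/4}H$. Each positive term of (4) is at most $g_j+2\gamma H\le2(D+\gamma^{3/4})R$. Therefore

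$$R^3\le 2D(D+\gamma^{3/4}). \tag{5}$$

We claim that $\rho_j$ is also bounded above, so that

$$v_j\asymp v_k,\qquad \Pi_{jk}\asymp v_j^3\qquad\text{for every link }j\to k. \tag{6}$$

For $\gamma=0$, equation (4) is the recursion

$$\ln\rho_j=\tfrac14\ln(a_j/g_j). \tag{7}$$

With $V=\max(1,\max_j\rho_j)$ it gives $V^4\le D^2V$, which proves the claim.

For $\gamma>0$, fix a cell $i$ of level $n$ and write $\Delta(i,k)=|x_k-x_i|/l_n$, with distances taken on the circle. For a small constant $\delta>0$, the profile $\lambda^{|k|-n}e^{\delta\Delta(i,k)}$ still has $F_k\le0$ for $|k|>n$. Comparison shows that every descendant $k$ of $i$ satisfies

$$v_k\le e^\delta\lambda^{|k|-n}M_i,\qquad M_i=\max_{|h|=n}v_h\,e^{-\delta\Delta(i,h)}. \tag{8}$$

It remains to bound $K=\max_iM_i/v_i$. Choose $i,k$ on one level with $K=e^{-\delta\Delta}v_k/v_i$, where $\Delta=\Delta(i,k)$. We may assume $\Delta\ge1$. The ancestors of $i$ and $k$ that lie $m=\lceil\log_2\Delta\rceil$ levels up are equal or adjacent. Applying (8) to the ancestor of $k$ gives $v_k\le e^\delta\lambda^mKHR^mv_i$. The factor $K$ cancels and leaves $e^{\delta\Delta}\le e^\delta H(\lambda R)^m$. The right side is polynomial in $\Delta$, so $\Delta\le C$. Then $K\le H^\Delta\le C$, and (6) follows.

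For $\gamma>0$, the same path up, across and down now gives $v_k\le C(1+\Delta(i,k))^Cv_i$ for any two cells on one level. We refer to this as polynomial growth.

Our second estimate is a pointwise refined similarity relation:

$$\mu(j)\asymp v_j^3. \tag{9}$$

If $\gamma=0$ or $j=0$, it follows from $\mu(j)=g_jv_j^3$. Otherwise, release a parcel of energy at the root. At each cell let it choose an outgoing link, or the sink, with probability proportional to the flux. Its mean numbers of link crossings obey the flux balance equations, and hence equal $\Pi/\mu(0)$. Thus it enters level $n$ at $i$ with probability $\Pi_{\bar ii}/\mu(0)$, and is dissipated inside $j$ with probability $\mu(j)/\mu(0)$.

By (6), its number of horizontal steps on each level has a uniformly geometric tail. By Minkowski's inequality, its total displacement after entering level $n$, in units of $l_n$, has bounded moments of every order. Summing over entry cells on level $n=|j|$ and using polynomial growth gives $\mu(j)\le Cv_j^3$.

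Conversely, a parcel entering at $j$ has probability at least $c^m$ of going straight down $m$ levels to a cell touching $x_j$, or of being dissipated on the way. For a large fixed $m$, Markov's inequality shows that it then ends inside $j$ with probability at least $1/2$. This proves (9).

In particular siblings have comparable $\mu$, so a child holds at most a fraction $1-c$ of the dissipation of its parent. Consequently

$$v_k^3\le Ce^{-c(|k|-|j|)}v_j^3\qquad\text{for }k\subset j. \tag{10}$$

The third estimate is the central one. Take two sets of coefficients and put $b_i=|\ln(a_i'/a_i)|$, adding $|\ln(d_i'/d_i)|$ on level $N$. We claim that, for linked cells $j$ and $k$,

$$\Big|\ln\frac{v_j}{v_k}-\ln\frac{v'_j}{v'_k}\Big|\le C\max_i\,b_i\,e^{-c\,\mathrm{dist}(i,j)}, \tag{11}$$

where $\mathrm{dist}$ counts links, regardless of their direction. For $\gamma=0$ this follows by iterating (7), whose right side is increasing and $\frac14$-Lipschitz, in the maximum norm, in the $\ln\rho$ of the children.

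For $\gamma>0$, interpolate linearly between the logarithms of the coefficients, and let $z_j$ be the derivative of $\ln v_j$ along the interpolation. Differentiating (4) gives $Lz=-S$, where

$$(Lz)_j=v_j^{-3}\Big[4\sum_{i\to j}\Pi_{ij}(z_i-z_j)+\sum_{j\to k}\Pi_{jk}(z_k-z_j)\Big],$$

and $|S_j|$ is at most $C$ times the largest $b_i$ among $j$ and its children. By (6), $L$ generates a random walk whose jump rates between linked cells lie in $[c,C]$. The walk reaches the root, so $L$ is invertible once $z_0$ is fixed. The implicit function theorem therefore justifies the differentiation.

We first show that the walk climbs quickly. Start it at a cell $j$ of level $n\ge1$, and let $\sigma$ be the time it takes to reach level $n-1$. With a new small $\delta>0$, define

$$\psi_k=4^{\,n-|k|}e^{-\delta\Delta(j,k)},\qquad (f,f')=\sum_{|k|\ge n}v_k^3\psi_kf_kf'_k .$$

If $f$ vanishes above level $n$, then

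$$-(f,Lf)=\sum_{i\to k}\Pi_{ik}(f_k-f_i)(4\psi_kf_k-\psi_if_i),$$

while flux balance gives

$$\sum_{i\to k}\Pi_{ik}(\psi_kf_k^2-\psi_if_i^2)=\sum_kd_kv_k^3\psi_kf_k^2\ge0 .$$

Subtract $3/2$ times the second sum from the first, and bound the cross term by the arithmetic–geometric mean inequality. With $\xi=(\psi_k/\psi_i)^{1/2}$ we get

$$-(f,Lf)\ge\frac12\sum_{i\to k}\Pi_{ik}\Big(5-4\xi-\frac1\xi\Big)(\psi_if_i^2+\psi_kf_k^2).$$

The bracket is $1+O(\delta)$ on vertical links and $O(\delta)$ on horizontal ones. Every cell other than the root has an incoming vertical link, and all fluxes at a cell are comparable. Hence, for small $\delta$,

$$-(f,Lf)\ge c\,(f,f). \tag{12}$$

Let $\chi$ be the indicator of the levels $\ge n$. On these levels $L\chi$ is bounded and is supported on level $n$. So (12) and polynomial growth give

$$(\chi,\chi)\le C\sum_{|k|=n}v_k^3\psi_k\le Cv_j^3 .$$

The survival probability $f_k(t)=P_k(\sigma>t)$ solves $\dot f=Lf$ on the levels $\geq n$, with $f(0)=\chi$. By (12), $v_j^3f_j^2\le(f,f)\le Ce^{-2ct}v_j^3$, that is,

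$$P_j(\sigma>t)\le Ce^{-ct}. \tag{13}$$

Since the rates are bounded, the number of jumps needed to climb one level also has a uniform exponential tail.

Now run independent walks from the linked cells $j$ and $k$, and put $n=\min(|j|,|k|)$. Let $Y_m,Y'_m$ be their first positions on level $n-m$, and let $\Delta_m=\Delta(Y_m,Y_m')$. Let $m_*$ be the first $m$ with $\Delta_m=0$. There is only one root, so $m_*\le n$.

The unit of length doubles at each stage. Hence (13) gives $E\Delta_0\le C$ and

$$E[\Delta_{m+1}\mid\text{past}]\le\tfrac12\Delta_m+C_0 .$$

If $\Delta_m\le4C_0$, then $\Delta_{m+1}=0$ with probability at least some $c_0>0$, since one walk can go straight up while the other goes sideways and then up. Whether or not $\Delta_m\le 4C_0$, it follows that $(2C_0/c_0+\Delta_m)\mathbf 1_{m<m_*}$ contracts in conditional mean by a fixed factor, as in the proof of Harris' theorem [12]. Thus $P(m_*>m)\le Ce^{-cm}$.

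Let $J$ be the total number of jumps the walks make to reach $Y_{m_*}=Y'_{m_*}$. We have $P(J>t)\le P(m_*>ut)+C^{ut+1}e^{-ct}$, so, taking $u$ small, $J$ has an exponential tail. Apply Dynkin's formula to each walk, conditionally on the other, up to its arrival at the common cell. The terminal values of $z$ cancel, and the mean holding times are bounded. Therefore

$$|z_j-z_k|\le C\,E\big[Je^{c'(J+2)}\big]\max_i b_i\,e^{-c'\mathrm{dist}(i,j)} .$$

The expectation is bounded for small $c'$. Integrating along the interpolation proves (11).

We can now extract the multiplicative structure. Return to the random couplings, which we take to be defined on all levels. Let $X_n(x,a)$ be the value of $\ln\varepsilon_n(x)$ in the system of depth $N=n$, with $X_0=0$. It depends only on the first $n$ binary digits of $x$ and on the couplings of levels $\le n$.

A solution of depth $N$, restricted to levels $\le n$, is a solution of depth $n$ with $d_j=g_j\asymp1$. By (11), with a larger $D$, replacing these $d_j$ by 1 changes $\ln\rho_{j_m(x)}$ by at most $Ce^{-c(n-m)}$. Together with (9), this gives for all $N\ge n$

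$$\ln\varepsilon_n(x)=\sum_{m=1}^n\ln\big(2\rho_{j_m(x)}^3\big)+O(1)=X_n(x,a)+O(1). \tag{14}$$

Here and below, $O(1)$ is bounded by a non-random constant.

Given $x$ and a level $k\le n$, choose an arc $W\ni x$ of length $l_k$. In model A it is $j_k(x)$. In model B it is centred at the multiple of $l_{k+1}$ nearest to $x$, so that $x$ is at least $l_k/4$ from its ends. The map $y\mapsto2^ky \pmod 1$ sends the cells of $W$ of level $>k$ bijectively onto all non-root cells. It carries their couplings to a family $a^W$ with the same law as $a$. We claim that

$$X_n(x,a)=X_k(x,a)+X_{n-k}(2^kx,a^W)+O(1). \tag{15}$$

To see this, repeat the couplings of $W$ with period $l_k$ on the levels $>k$, and set them equal to 1 on the levels $\le k$. The solution of (4) for these couplings is explicit. On levels $\ge k$ it is the periodic lift of the solution for $a^W$ of depth $n-k$. Above, it is constant on each level and determined by (7).

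The modified and original couplings agree within $m-k-4$ links of $j_m(x)$, because $t$ links starting from level $m$ span a distance at most $2^{t-m}$. In model A they agree there because such paths stay in the subtree of $j_k(x)$. By (11), the two values of $\ln\rho_{j_m(x)}$ differ by at most $Ce^{-c(m-k)}$. Summing over $m>k$ in (14) gives (15).

Let us deduce (i). The two terms on the right of (15) are independent and have the laws of $X_k$ and $X_{n-k}$. So $Z_n(q)=\langle e^{qX_n}\rangle$ satisfies $|\ln Z_n-\ln Z_k-\ln Z_{n-k}|\le C|q|$, with $C$ independent of $q$. Fekete's lemma gives a concave $\tau$ such that

$$|\ln Z_n(q)-\tau(q)\ln l_n|\le C|q|. \tag{16}$$

The normalization of $\varepsilon_n$ gives $\tau(0)=\tau(1)=0$.

Differentiability is known for deterministic quasi-Bernoulli measures [13]. Here it follows directly from (15). Suppose that $-\tau\ln2$ has one-sided slopes $\alpha_-<\alpha_+$ at $q$. Consider the bounded variable $X_n/n$ under the probability tilted by $e^{qX_n}/Z_n(q)$. By (16), the Laplace transform of any limit law is within a fixed factor of $\max(e^{t\alpha_-},e^{t\alpha_+})$ for all real $t$. Letting $t\to\pm\infty$, we see that every limit law has atoms of mass at least $c$ at both $\alpha_\pm$. By (15) with $k=\lfloor un\rfloor$, it then has an atom of mass at least $c'$ at $u\alpha_-+(1-u)\alpha_+$, for every $u\in(0,1)$. This is impossible. So $\tau$ is differentiable and, being concave, continuously differentiable.

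We must still exclude that horizontal exchange makes $\tau$ vanish identically. Let $\beta_j$ be the fraction of $\mu(j)$ lying in the left child of $j$. Then

$$\langle\ln\varepsilon_N\rangle=\frac12\sum_{n<N}2^{-n}\sum_{|j|=n}\big\langle\ln[4\beta_j(1-\beta_j)]\big\rangle, \tag{17}$$

and each logarithm on the right is nonpositive.

Fix $j$ of level $n$, and two values $a_-<a_+$ in the support of the couplings. Define reference couplings equal to $a_-$ on all left children of level $n+1$ and their descendants, and equal to $a_+$ elsewhere. On level $N$ take $d$ equal to the reference coupling. With these coefficients (4) has a solution which is constant on each level, and for which $\beta_j=a_-/(a_-+a_+)<1/2$.

For any coefficients, the dissipation in a child $i$ of $j$ equals $\Pi_{ji}$ plus the net horizontal flux entering through the endpoints of $i$ on the levels $>n$. By (6) and (10), the terms of this sum, divided by $v_j^3$, decay exponentially with depth. By (11), any fixed number of them are close to their reference values, provided that level $N$ is far enough from $j$ and the couplings within a large fixed distance of $j$ are close enough to the reference ones. The latter event involves boundedly many couplings, so it has probability at least $c$.

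Therefore $P(\beta_j\le1/2-c)\ge c$ whenever $|j|\le N-C$, and (17) gives $\langle\ln\varepsilon_N\rangle\le C-cN$. By Jensen's inequality $\tau(-1)<0$. The convex function $-\tau(q)-\tau(-q)$ is thus zero at $0$ and positive at $1$, and so it tends to infinity. This completes (i).

We come to the mixed moments. Write $y=x+s$. By (14) we may replace $\varepsilon_n$ by $e^{X_n}$. Since $X_{n+1}=X_n+O(1)$, we may also assume $n,n'>k$.

In model B, apply (15) at level $k+1$ to both points. By (6) and (9),

$$X_{k+1}(y,a)=X_{k+1}(x,a)+O(1), \tag{18}$$

however distant $x$ and $y$ are on the tree. The two arcs $W$ lie within $3\ell/8$ of their points, so they are disjoint. The first $k+1$ digits of $x$ and the fractional parts of $2^{k+1}x$ and $2^{k+1}y$ are independent and uniform. Hence

$$G\asymp Z_{k+1}(p+q)\,Z_{n-k-1}(p)\,Z_{n'-k-1}(q),$$

and (16) gives (iii).

In model A, (18) is available only down to the level where the two branches separate. Let $m\in\{0,\dots,k-1\}$ be the level of the smallest cell containing both points. For $1\le h<k$, the points lie in different cells of level $h$ with probability $\frac32\,2^{h-k}$, and for $h=k$ they do so almost surely. Each value of $m$ therefore has probability $\asymp2^{m-k}$.

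For fixed $x,y$, apply (15) at level $m+1$. The two subtrees are disjoint, and by the symmetry of the tree the law of $X_n(x,\cdot)$ does not depend on $x$. The conditional average is thus $\asymp Z_{m+1}(p+q)Z_{n-m-1}(p)Z_{n'-m-1}(q)$. Therefore

$$G\asymp l_n^{\tau(p)}\,l_{n'}^{\tau(q)}\;2^{-k}\sum_{m=0}^{k-1}2^{m(1-\theta)},$$

which is (ii).

It remains to prove (iv). The constants used so far degenerate as $\gamma\to0$, so a separate argument is needed. In this part $\gamma$ is small and all constants are independent of it.

By (5), $\rho_j\ge c$ and $H\le C\gamma^{-1/4}$. Put again $V=\max(1,\max_j\rho_j)$. Since $g_j\ge1/(DV)$, one of the three positive terms in (4) is at least $1/(3DV)$. So either $v_j\le CV^{1/4}v_{\bar j}$, or $v_j\le C(\gamma V)^{1/4}v_{j'}$ for a neighbour $j'$. In the second case, apply the same alternative to $j'$. Cells at most two places apart have equal or adjacent parents, so altogether

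$$V\le C_1V^{1/2}+C_1\gamma^{1/4}V^{3/2}.$$

For small $\gamma$ this excludes the value $V=4C_1^2$. At fixed $N$, the implicit function theorem shows that $V$ is continuous in $\gamma\ge0$, and $V\le C_1^2$ at $\gamma=0$. Hence $c\le\rho_j\le C$ uniformly in $\gamma$ and $N$.

Let $h_j=\max_{j'\sim j}v_{j'}/v_j$, and call $j$ *calm* if $h_j\le\gamma^{-1/16}$. Equation (4) gives

$$\ln\rho_j-\tfrac14\ln(a_j/g_j)\ \begin{cases}\ge-C\gamma^{3/4}&\text{always},\\ \le C\gamma^{1/2}&\text{if }h_j\le\gamma^{-1/8}.\end{cases}$$

A child $k$ of $j$ has $h_k\le C\max(1,h_j)$. So the second bound holds on all descendants of a calm cell down to a relative depth $c\ln(1/\gamma)$. Let a superscript $0$ denote model A with the same couplings. Iterating the monotone contraction (7), we find, with $\eta=C\gamma^c$,

$$\rho_j\ge e^{-\eta}\rho_j^0\ \text{ for all }j,\qquad \rho_j\le e^{\eta}\rho_j^0\ \text{ for calm }j. \tag{19}$$

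Take $N=n$, so that $\varepsilon_n(x)=g_0^{-1}\prod_m2\rho_{j_m(x)}^3$. The first inequality in (19) gives

$$Z_n\ge ce^{-3q\eta n}Z_n^0\quad(q>0),\qquad Z_n\le Ce^{3|q|\eta n}Z_n^0\quad(q<0).$$

For the opposite bound when $q<0$, cut the first $n$ digits of $x$ into blocks of length $m=\lfloor c\ln(1/\gamma)\rfloor$, with $c$ small. Suppose that no complete block is constant. Then every non-root cell containing $x$ shares an ancestor with each of its neighbours at most $2m$ levels up, and is therefore calm. Restricting the average to such $x$ gives

$$Z_n\ge c\,(1-2^{1-m})^{n/m}e^{-3|q|\eta n}Z_n^0 .$$

For $q>0$, trace a path from $j_n(x)$ to the root. From a calm cell move to its parent, and from any other cell move to its larger neighbour. A horizontal move multiplies $v$ by more than $\gamma^{-1/16}$, so the moves on one level all have the same direction. The path is specified by their signed numbers $t_1,\dots,t_n$. Let $T=\sum|t_m|$, and let $i_m$ be the cell from which the path leaves level $m$. By (19),

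$$\varepsilon_n(x)\le C\gamma^{3T/16}e^{3\eta n}\prod_{m=1}^n2(\rho^0_{i_m})^3 .$$

For fixed $x$ and $(t_m)$, the cells $i_m$ form at most $T+1$ lines of descent, occupying disjoint ranges of levels. By (14) and (15) for model A, the product along a line of length $h$ is comparable to a copy of $e^{X^0_h}$ depending only on the couplings of those levels. These copies are independent. The $q$-th moment of the whole product is thus at most $C^{T+1}l_n^{\tau_0(q)}$. Summing over paths,

$$Z_n\le Ce^{3q\eta n}\,l_n^{\tau_0(q)}\Big[\sum_{t\in\mathbb Z}\big(C\gamma^{3q/16}\big)^{|t|}\Big]^n .$$

Letting first $n\to\infty$ and then $\gamma\to0$ in these four bounds proves (iv), and with it the theorem.

Two remarks connect the theorem more closely with [4]. First, the separations used there are exactly dyadic, $s=\ell$. This changes nothing in model A. In model B the two points then share their fine digits. For $p=-q$ and $n=n'>k$, the proof of (iii) gives

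$$G\asymp\big\langle e^{q[X_m(x,a)-X_m(x,a')]}\big\rangle,\qquad m=n-k-1,$$

with $a'$ an independent copy of $a$. The difference in the exponent obeys the analogue of (15). The argument for (i) therefore yields a power law whose exponent is even, convex and differentiable, although we do not identify it with $\theta$. If this exponent vanished identically, the analogue of (16) would make the difference uniformly bounded. Taking $a'$ nearly constant would then make $X_m(x,a)$ bounded, contradicting $\tau(-1)<0$. So the exponent is unbounded, and again there is no transition.

Second, the ceiling $\Phi\le1$ needs only symmetry. Consider any positive field on $2^n$ cells whose law is invariant under exchanging the two subtrees of any cell. Let $\Gamma_h$, assumed finite, be the mixed moment of two cells whose closest common ancestor is $h$ levels up. Let $\mathcal C(s)$ be the spatially averaged mixed moment at a periodic offset of $s$ cells; such averages are studied for multiplicative cascades in [14]. Adding $2^m$ to a uniform index produces a carry with probability $1/2$. Hence

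$$2\,\mathcal C(2^m)-\mathcal C(2^{m+1})=\Gamma_{m+1}\ge0,\qquad 0\le m\le n-2,$$

and the local slope never exceeds 1. The helical equations of model A in [4,5] have this symmetry, so the bound applies to every symmetric ensemble of their solutions.

To sum up, in system (2) the scaling transition occurs if and only if the interactions are exactly ultrametric. Horizontal links of any strength keep adjacent eddies comparable, and so eliminate the rare pairs responsible for the saturation. No strength of these links eliminates the intermittency, and weak links leave the single-point exponents almost unchanged.

Some of the tools have linear counterparts. Estimates (6) and (15) are analogous to the Harnack and Ancona inequalities of potential theory in negative curvature [15], and harmonic measure on dyadic graphs with horizontal edges is studied in [16]. The exponential weight in (12) follows the idea of Combes and Thomas [17].

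Our results bear on the interpretation proposed in [4]. By (3), giving a small weight to the non-ultrametric interactions does not preserve the transition asymptotically. It does preserve it over a finite range of scales: if $N\le c\ln(1/\gamma)$ every cell is calm, and by (19) the ratio of the two dissipation fields tends to 1 as $\gamma\to0$.

The theorem also gives a way to tell the two situations apart. For $p=-q$, $\theta>1$ and fixed $\ell/l_n$, the mixed moment grows as $l_n^{1-\theta}$ in model A and stays bounded in model B. Whether the chaotic helical model and real flows share the instability (3) remains open, and this dependence on the coarse-graining scale offers a direct test.
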